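\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The Poincar\'e problem for systems of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a system of second order differential equations for curves in $\CC\PP^n$, solved for the second derivatives, whose right hand side is rational of degree $m$. We prove that if it has a smooth invariant hypersurface of degree greater than $8m+12$, then a local change of coordinates turns all of its solutions into lines. We deduce that for every such system the degrees of the smooth invariant hypersurfaces are bounded, effectively so when the coefficients are algebraic. We also give a bound for plane curves with arbitrary singularities, and an analogue for systems of any order $k$ with $2\leq k\leq n$.
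\end{abstract}

\maketitle

\section{Introduction}
All varieties are complex. Fix $n\geq 2$ and affine coordinates $t,y_2,\dots,y_n$ on $\PP^n$. By a \emph{system of order $k$ and degree $m$} we mean equations
\begin{equation}\label{eq-system}
\frac{d^ky_i}{dt^k}=\frac{P_i(t,y,y',\dots,y^{(k-1)})}{Q(t,y,y',\dots,y^{(k-1)})},\qquad 2\leq i\leq n,
\end{equation}
where $m\geq1$ and the $P_i$ and $Q\neq0$ are polynomials of total degree at most $m$. Solutions are taken where $Q\neq 0$. An irreducible hypersurface $X\subset\PP^n$ of degree $d\geq2$ is \emph{invariant} if $Q$ is nonzero at a general $(k-1)$-jet of a curve in $X$, and the solution with this initial jet stays in $X$. For $n=2$ this says that $X$ is an algebraic solution.

\begin{question}\label{q-poincare}
How large can the degree of an invariant hypersurface be?
\end{question}

For $k=1$ and $n=2$ this is the problem of Poincar\'e \cite{poincare}. The curves $y=t^d$ show that a bound in terms of $m$ requires a hypothesis on singularities. Under such hypotheses the first order case is well understood. Cerveau and Lins Neto \cite{cerveau-linsneto} bound the degree of nodal invariant curves, and Carnicer \cite{carnicer} that of curves avoiding the dicritical points. Soares \cite{soares} treats smooth hypersurfaces, Brunella and Mendes \cite{brunella-mendes} treat normal crossings, and du Plessis and Wall \cite{duplessis-wall} allow any singularities of a plane curve at the cost of a term involving the Tjurina number. For webs, see \cite{fallaluza-fassarella}.

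Second order equations on $\PP^2$ were studied from the global point of view by Falla Luza \cite{fallaluza}. Here even smoothness is not enough: the Fermat curve $1+t^d+y^d=0$ solves the equation
\begin{equation}\label{eq-fermat}
y''=(d-1)\,\frac{y'(y-ty')}{ty},
\end{equation}
which has degree $3$ for every $d$. In the coordinates $t^d,y^d$, however, this is the equation of straight lines. Call a second order system \emph{linearizable} if near a general point there is a biholomorphism onto an open subset of $\PP^n$ that carries its solutions into lines. We show that linearizability is the only obstruction to a uniform bound.

\begin{theorem}[cf Theorems \ref{thm-second} and \ref{thm-fixed}]\label{thm-introSecond}
Consider a system of order $2$ and degree $m$.
\begin{enumerate}
\item If it is not linearizable, then every smooth invariant hypersurface has degree at most $8m+12$.
\item In all cases, the degrees of its smooth invariant hypersurfaces are bounded. If the system has coefficients in $\overline{\QQ}$, a bound can be computed.
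\end{enumerate}
\end{theorem}

This answers Question \ref{q-poincare} for smooth hypersurfaces and second order systems. No assumption is made on the singularities of the system, and we know of no earlier bound in this generality. The linear growth in $m$ is necessary (see Proposition \ref{prop-examples}), though we do not expect the constant $8$ to be optimal.

The proof uses the fact that the partial derivatives of a smooth form of degree $d$ have no relation of degree below $d-1$. This is also the basis of the first order argument of Zariski and Esteves \cite{esteves}. The new step is to turn invariance into linear partial differential equations of low degree for the form defining $X$. Their integrability conditions are then relations of low degree, so they vanish identically. The argument tolerates singularities.

\begin{theorem}[cf Theorem \ref{thm-singular}]\label{thm-introSingular}
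Let $X\subset\PP^2$ be an algebraic solution of degree $d$ of a second order equation of degree $m$ that is not linearizable. If $\mu$ is the sum of the Milnor numbers of $X$, then
\[ d\leq 8m+12+(4m+11)\sqrt{\mu}. \]
\end{theorem}

In higher order, lines are replaced by linear spaces.

\begin{theorem}[cf Theorem \ref{thm-higher}]\label{thm-introHigher}
There is a constant $C=C(n)$ with the following property. Suppose a system of order $k$ and degree $m$, with $2\leq k\leq n$, has a smooth invariant hypersurface of degree greater than $Cm$. Then near a general point of $\PP^n$ there is a holomorphic immersion into some $\PP^N$ that carries every solution into a $(k-1)$-plane.
\end{theorem}

For $k>n$ this conclusion is vacuous, and we obtain no information. We also do not treat equations that are not solved for their highest derivatives.

Our results give a converse to a construction from the theory of hyperbolicity. Following Siu \cite{siu}, Nadel \cite{nadel} and Demailly and El Goul \cite{demailly-elgoul} make special hypersurfaces of large degree totally geodesic for connections with few poles. They start from $n+1$ forms $s$ and solve the equations $\partial_i\partial_js=\sum_l\Gamma_{ij}^l\partial_ls$ for $\Gamma$. Proposition \ref{prop-flat} shows that in large degree every smooth example for a rational connection on $\PP^n$ arises from these equations, provided the functions $s$ may be multivalued. In particular, a rational metric with a smooth totally geodesic hypersurface of large degree has constant curvature (Corollary \ref{cor-geodesic}).

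\subsection*{Outline of Paper}
Section \ref{sec-second} contains the uniform bounds in order two. Section \ref{sec-linearizable} gives examples and then bounds the degree for a fixed system. Section \ref{sec-higher} treats higher order.

\section{The case of second order}\label{sec-second}
In order two the linear equations can be found explicitly, which gives explicit constants. The first subsection is written for all $k\geq2$, since it is used again in Section \ref{sec-higher}.

\subsection{Homogeneous equations}
Let $V=\CC^{n+1}$ have coordinates $x=(x_0,\dots,x_n)$, with $t=x_1/x_0$ and $y_i=x_i/x_0$. Write $E=\sum x_i\partial_i$ for the Euler field. Let $F$ be an irreducible form of degree $d\geq 2$ defining $X$, and let $r(F)$ be the least degree of a nonzero vector $a$ of forms with $\nabla F\cdot a=0$. If $X$ is smooth, the partial derivatives form a regular sequence, so all relations are generated by the Koszul relations and
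\begin{equation}\label{eq-koszul}
r(F)=d-1.
\end{equation}

We consider curves $x(\tau)$ in $V$; primes on $x$ denote derivatives in $\tau$. For a function $s$ on $V$, let $s^{(j)}$ be its $j$th total derivative, regarded as a function of $x,x',\dots,x^{(j)}$. Then
\[ s^{(k)}=\nabla s\cdot x^{(k)}+\Phi_k(s), \]
where $\Phi_k(s)$ does not involve $x^{(k)}$. It is the sum of $(x'\cdot\partial)^ks$ and terms containing partial derivatives of $s$ of order less than $k$. Let
\[ I_k=(F,F',\dots,F^{(k-1)})\subset\CC[x,x',\dots,x^{(k-1)}], \]
and let $J_k$ be the open part of the zero scheme of $I_k$ where $\nabla F\neq0$. The equations can be solved in turn for one coordinate of each $x^{(j)}$, so $J_k$ is smooth and irreducible of dimension $kn$. The next lemma is the usual dimension count for jet schemes (cf \cite{mustata}). The empty set has dimension $-1$.

\begin{lemma}\label{lem-prime}
If $\dim\Sing X\leq n-k-1$, then every polynomial vanishing on $J_k$ lies in $I_k$.
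\end{lemma}
\begin{proof}
Every component of $V(I_k)$ has dimension at least $k(n+1)-k=kn$. The part of $V(I_k)$ where $\nabla F=0$ has dimension at most $(n-k)+(k-1)(n+1)=kn-1$. Thus $V(I_k)$ is a complete intersection in which $J_k$ is dense. It is Cohen-Macaulay and generically reduced, hence reduced.
\end{proof}

We now lift \eqref{eq-system} to $V$. Put $p=x_0x_1'-x_1x_0'$, so that $d/dt=(x_0^2/p)\,d/d\tau$. By induction,
\[ \frac{d^jy_i}{dt^j}=\frac{x_0^{2j-1}}{p^j}\,x_i^{(j)}+\cdots, \]
where the omitted terms involve $x_0,x_1$ to order at most $j$ and $x_i$ to order less than $j$. This expression is homogeneous of total degree zero. Its denominator is a monomial in $x_0$ and $p$ whose degree is bounded in terms of $j$. Impose $x_0^{(k)}=x_1^{(k)}=0$, solve \eqref{eq-system} for the $x_i^{(k)}$, and clear denominators. The result is a system
\begin{equation}\label{eq-homogeneous}
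c\,x^{(k)}=A,\qquad A=(0,0,A_2,\dots,A_n).
\end{equation}
Here $c$ is $Q$ times a monomial in $x_0$ and $p$, and $c$ and $A$ are homogeneous polynomials in $x,\dots,x^{(k-1)}$ with $\deg A=\deg c+1=O_k(m)$. Where $x_0pQ\neq0$, solutions of \eqref{eq-homogeneous} project to solutions of \eqref{eq-system}. Conversely, as $k\geq2$, each solution $y(t)$ of \eqref{eq-system} gives the solution $(1,t,y(t))$ of \eqref{eq-homogeneous}.

\begin{lemma}\label{lem-invariance}
If $X$ is invariant, then $c\,\Phi_k(F)+\nabla F\cdot A$ vanishes on $J_k$.
\end{lemma}
\begin{proof}
Solve \eqref{eq-homogeneous} with a general point of $J_k$ as initial condition. By invariance, $F(x(\tau))$ is identically zero. Differentiate $k$ times and multiply by $c$.
\end{proof}

For the rest of the section let $k=2$, and write $v=x'$ and $H(x,v)=\Phi_2(F)=\sum v_iv_j\partial_i\partial_jF$. We have $dy_i/dt=(x_0v_i-x_iv_0)/p$. When $x_0''=x_1''=0$, we also have $d^2y_i/dt^2=x_0^3x_i''/p^2$. So we may take
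\begin{equation}\label{eq-explicit}
c=x_0^{m+3}p^mQ,\qquad A_i=x_0^mp^{m+2}P_i.
\end{equation}
These are polynomials in $(x,v)$ of bidegrees $(2m+3,m)$ and $(2m+2,m+2)$.

\subsection{Linearization}
The following proposition is the main step. It makes no assumption on $\Sing X$.

\begin{proposition}\label{prop-flat}
Let $c\neq0$ be a polynomial of bidegree $(\delta,b)$ in $(x,v)$, with $\delta\geq1$, and let $A$ be a $V$-valued polynomial of bidegree $(\delta-1,b+2)$. Suppose that
\[ cH+\nabla F\cdot A\in I_2\qquad\text{and}\qquad r(F)\geq4\delta. \]
Then there is a form $\beta(x)$ dividing $c$ such that near every point of $V$ with $\beta\neq0$ there are holomorphic coordinates $s=(s_0,\dots,s_n)$ with these properties.
\begin{enumerate}
\item We have $s_0=F$, and $Es_a=d\,s_a$ for all $a$.
\item The logarithmic derivatives of $\det(\partial_is_a)$ are rational, with poles only along $\beta=0$.
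\item The map $s$ carries each solution of $cx''=A$ with $c\neq0$ into a two-dimensional linear subspace.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $cH+\nabla F\cdot A=q_0F+q_1\,\nabla F\cdot v$, with $q_0$ and $q_1$ of bidegrees $(\delta-2,b+2)$ and $(\delta-1,b+1)$. Set
\[ \Gamma(x,v)=\frac{1}{c}\left(\frac{q_0}{d}\,x+q_1v-A\right). \]
The numerator has degree $\delta-1$ in $x$, and Euler's formula gives
\begin{equation}\label{eq-hessian}
H(x,v)=\nabla F\cdot\Gamma(x,v).
\end{equation}

We first show that $\Gamma$ is a quadratic form in $v$. Fix general $v,w\in V$ and consider
\[ \Delta=\sum_{i=0}^3(-1)^i\binom{3}{i}\Gamma(x,v+iw). \]
Since $H$ is quadratic in $v$, equation \eqref{eq-hessian} gives $\nabla F\cdot\Delta=0$. After multiplication by $\prod_ic(x,v+iw)$, the vector $\Delta$ becomes polynomial in $x$ of degree $4\delta-1<r(F)$. Hence $\Delta=0$, identically in $x,v,w$. Replacing $w$ by $\epsilon w$ and taking the coefficient of $\epsilon^3$, we find that all third derivatives of $\Gamma$ in $v$ vanish. As $\Gamma$ is homogeneous of degree $2$ in $v$, we get
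\[ \Gamma(x,v)=\sum_{i,j}\Gamma_{ij}(x)v_iv_j,\qquad \Gamma_{ij}=\Gamma_{ji}, \]
with $\Gamma_{ij}=(\Gamma_{ij}^l)_l$ rational of degree $-1$. Let $\beta$ be the least common denominator of the $\Gamma_{ij}^l$. Because $c\Gamma$ is polynomial, unique factorization shows that $\beta$ divides $c$. In particular $\deg\beta\leq\delta$.

Equation \eqref{eq-hessian} now says that $F$ is a solution of
\begin{equation}\label{eq-linear}
\partial_i\partial_js=\sum_l\Gamma_{ij}^l\,\partial_ls,\qquad 0\leq i,j\leq n.
\end{equation}
We extract two further relations. Let $e_i$ be the standard basis of $V$. The identity $\sum_jx_j\partial_i\partial_jF=(d-1)\partial_iF$ shows that $\sum_jx_j\Gamma_{ij}-(d-1)e_i$ is orthogonal to $\nabla F$. Its product with $\beta$ has degree at most $\delta<r(F)$, so
\begin{equation}\label{eq-euler}
\sum_jx_j\Gamma_{ij}=(d-1)e_i.
\end{equation}
Next, differentiating \eqref{eq-linear} and using the symmetry of third derivatives gives $\sum_lR_{ijh}^l\,\partial_lF=0$, where
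\[ R_{ijh}^l=\partial_h\Gamma_{ij}^l-\partial_j\Gamma_{ih}^l+\sum_a\left(\Gamma_{ij}^a\Gamma_{ah}^l-\Gamma_{ih}^a\Gamma_{aj}^l\right). \]
The polynomials $\beta^2R_{ijh}^l$ have degree at most $2\delta-2<r(F)$, so they vanish too.

The equations $R_{ijh}^l=0$ are the integrability conditions for \eqref{eq-linear}, viewed as a first order system for $\nabla s$. By the theorem of Frobenius and the symmetry of $\Gamma_{ij}$, near a point with $\beta\neq0$ there is a solution with any prescribed gradient at that point, unique up to an additive constant. For a solution $s$, equation \eqref{eq-euler} gives $\partial_i(Es)=d\,\partial_is$. We fix the constant by requiring $Es=d\,s$. These normalized solutions form a vector space of dimension $n+1$ containing $F$, and any basis is a system of coordinates. This proves (1). Statement (2) follows from
\[ \partial_j\log\det(\partial_is_a)=\sum_l\Gamma_{jl}^l. \]

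Finally, along a solution of $cx''=A$ we have
\[ s_a''=\nabla s_a\cdot\bigl(x''+\Gamma(x,x')\bigr)=\frac{q_0}{c}\,s_a+\frac{q_1}{c}\,s_a'. \]
All the $s_a$ therefore restrict to solutions of one linear equation of order two, which proves (3).
\end{proof}

By (1), the local biholomorphism $s$ takes the Euler field to $d$ times the Euler field. It therefore descends to a local biholomorphism of $\PP^n$, and by (3) this map carries solutions into lines.

\begin{theorem}\label{thm-second}
Let $X$ be a normal invariant hypersurface of a system of order $2$ and degree $m$ that is not linearizable. Then $r(F)\leq8m+11$. If $X$ is smooth, then $d\leq8m+12$.
\end{theorem}
\begin{proof}
Normality gives $\dim\Sing X\leq n-3$. By Lemmas \ref{lem-prime} and \ref{lem-invariance}, the polynomials \eqref{eq-explicit} satisfy $cH+\nabla F\cdot A\in I_2$. If $r(F)\geq4(2m+3)$, Proposition \ref{prop-flat} would linearize the system. The last statement follows from \eqref{eq-koszul}.
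\end{proof}

Thus $X$ is tangent to a non-radial vector field of degree at most $8m+11$, and the first order theory applies to it. We also record the consequence for connections.

\begin{corollary}\label{cor-geodesic}
Consider a torsion-free rational connection on $\CC^n$ whose Christoffel symbols have a common denominator and numerators of degree at most $m$. If a smooth hypersurface in $\PP^n$ of degree greater than $8m+36$ is totally geodesic, then the connection is projectively flat. If moreover it is the Levi-Civita connection of a metric, then the metric has constant curvature.
\end{corollary}
\begin{proof}
Let $G^i$ be the quadratic forms given by the Christoffel symbols, and put $v=(1,y')$. The unparameterized geodesics are the solutions of $y_i''=-G^i(v)+y_i'G^1(v)$, a system of degree $m+3$. By Theorem \ref{thm-second} it is linearizable, which is the meaning of projective flatness. A projectively flat metric has constant curvature by Beltrami's theorem \cite[\S40]{eisenhart}.
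\end{proof}

\subsection{Singular curves}
Let $n=2$. When $X$ is singular, Lemma \ref{lem-prime} can fail, since $V(I_2)$ has a component over each singular point. We repair this with a multiplier of small degree. Let $\mu$ be the sum of the Milnor numbers of $X$.

\begin{lemma}\label{lem-multiplier}
Let $P(x,v)$ be a bihomogeneous polynomial of degree $j\geq1$ in $v$ that vanishes on $J_2$. Then there is a nonzero form $g(x)$ of degree at most $(j+\frac12)\sqrt{\mu}$ with $gP\in I_2$.
\end{lemma}
\begin{proof}
Let $\mathfrak a=\{g\in\CC[x]: gP\in I_2\}$, a homogeneous ideal. The scheme $V(I_2)$ is a complete intersection of dimension $4$, while the locus $x=0$ has dimension $3$. So no associated prime of $I_2$ contains $(x_0,x_1,x_2)$, and $\mathfrak a$ is saturated.

Take $w\in V$ such that $F_w=\nabla F\cdot w$ is a nonzero polynomial. Express $v$ in a basis containing $w$, and let $v_w$ be the corresponding coordinate. Its coefficient in $F'$ is $F_w$, so division gives $F_w^jP\equiv P_0\pmod{F'}$ with $P_0$ independent of $v_w$. At a point with $F=0$ and $F_w\neq0$, we can choose $v_w$ to make $F'=0$. Hence $P_0$ vanishes at all such points. Since $F$ is irreducible and does not divide $F_w$, it divides $P_0$. Thus $F_w^j\in\mathfrak a$. Varying $w$, we see that $\mathfrak a$ contains the $j$th power of the Jacobian ideal.

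At a singular point with affine equation $f$ and Milnor number $\mu_0$, the Jacobian ideal contains the two partial derivatives of $f$. They form a regular sequence of colength $\mu_0$, so the $j$th power of the ideal they generate has colength $\binom{j+1}{2}\mu_0$. Therefore $\mathfrak a$ is the ideal of a finite subscheme of $\PP^2$ of length at most $\binom{j+1}{2}\mu$. It contains a nonzero form of degree $e$ as soon as $(e+1)(e+2)>j(j+1)\mu$. Take $e=\lfloor\sqrt{j(j+1)\mu}\rfloor$.
\end{proof}

\begin{theorem}\label{thm-singular}
If $X\subset\PP^2$ is invariant under an equation of order $2$ and degree $m$ that is not linearizable, then $d\leq8m+12+(4m+11)\sqrt{\mu}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-invariance}, we may apply Lemma \ref{lem-multiplier} to $cH+\nabla F\cdot A$, with $j=m+2$. We obtain a form $g$ of degree $e\leq(m+\frac52)\sqrt\mu$. Proposition \ref{prop-flat}, applied to $gc$ and $gA$, shows that $r(F)+1\leq4(2m+3+e)$.

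By \cite[Theorem 3.2]{duplessis-wall}, the sum of the Tjurina numbers of a reduced plane curve is at least $(d-1)(d-1-r(F))$. This sum is at most $\mu$, and $\mu\leq(d-1)^2$. Hence
\[ d\leq r(F)+1+\frac{\mu}{d-1}\leq8m+12+(4m+10)\sqrt\mu+\sqrt\mu. \qedhere \]
\end{proof}

\section{Linearizable systems}\label{sec-linearizable}
\subsection{Examples}
The solutions of \eqref{eq-fermat} are the curves $y^d=a+bt^d$. One might hope that a smooth solution of large degree always forces the other solutions to be algebraic. To see that it does not, let $L_d$ be the Legendre polynomial of degree $d$. It has $d$ distinct roots, so the curve $y^d=L_d(t)$ is smooth in $\PP^2$. Substituting $y^d$ into Legendre's equation gives
\[ (1-t^2)\bigl(yy''+(d-1)(y')^2\bigr)-2tyy'+(d+1)y^2=0. \]
Solved for $y''$, this has degree $4$ for every $d$. Its general solution involves the Legendre function of the second kind, and is transcendental.

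For the next examples, recall Lie's observation that a linearizable scalar equation expresses $y''$ as a polynomial of degree at most $3$ in $y'$ (see also \eqref{eq-thomas} below).

\begin{proposition}\label{prop-examples}
Every smooth plane curve of degree $d\geq2$ solves a non-linearizable second order equation of degree $d+4$. For every $d\geq3$, some curve of degree $d$ with $\mu=(d-1)(d-2)$ solves a non-linearizable second order equation of degree $10$.
\end{proposition}
\begin{proof}
If $f(t,y)=0$ is the smooth curve, take
\[ y''=\frac{f\cdot(y')^4-f_{tt}-2f_{ty}y'-f_{yy}(y')^2}{f_y}. \]
For the second statement, take the curve $y=t^d$ and the equation
\[ y''=\frac{d(d-1)y}{t^2}+(ty'-dy)^4. \]
Both right hand sides have degree $4$ in $y'$.
\end{proof}

Thus the order of growth in $m$ in Theorem \ref{thm-second}, and the order of growth in $\mu$ in Theorem \ref{thm-singular}, cannot be improved.

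\subsection{A bound for a fixed system}
The linear equations \eqref{eq-linear} depend on $F$. We remove this dependence with the classical normalization of the equations of a flat projective structure (see \cite{yoshida}). A nonzero function is \emph{hyperexponential} if its logarithmic derivatives are rational.

\begin{theorem}\label{thm-fixed}
For any system of order $2$, the degrees of the smooth invariant hypersurfaces are bounded. If the system is defined over $\overline{\QQ}$, a bound can be computed.
\end{theorem}
\begin{proof}
Let $X$ be smooth and invariant, of degree $d>8m+12$. Proposition \ref{prop-flat} applies to \eqref{eq-explicit}, as in the proof of Theorem \ref{thm-second}. The form $\beta$ divides the greatest common divisor $c_0(x)$ of the coefficients of $c$ as a polynomial in $v$, and $c_0$ does not depend on $X$. We work on a fixed ball in $\{x_0=1,\ c_0\neq0\}$, with coordinates $z=(z_1,\dots,z_n)=(t,y)$. The solutions $s_a$ of the linear system \eqref{eq-linear} extend over this ball.

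Let $W=\det(s,\partial_1s,\dots,\partial_ns)$. By Euler's formula, $W$ is a nonzero constant multiple of the determinant in Proposition \ref{prop-flat}(2). The functions $u_a=s_aW^{-1/(n+1)}$ satisfy $\det(u,\partial_1u,\dots,\partial_nu)=1$. They therefore solve a unique system
\begin{equation}\label{eq-normalized}
\partial_i\partial_ju=\sum_{l=1}^n\Pi_{ij}^l\,\partial_lu+S_{ij}u,\qquad1\leq i,j\leq n,
\end{equation}
and differentiating the determinant gives $\sum_l\Pi_{il}^l=0$.

A curve $z(t)$ is carried into a line by $[u_0:\dots:u_n]$ exactly when $z''+\Pi(z',z')$ is proportional to $z'$. Hence
\begin{equation}\label{eq-thomas}
\frac{P_i}{Q}=-\Pi^i(z',z')+y_i'\,\Pi^1(z',z'),\qquad z'=(1,y').
\end{equation}
The right hand side determines a trace-free $\Pi$. Indeed, if it vanishes, then $\Pi(w,w)=\omega(w)w$ for a linear form $\omega$, and the trace of this tensor is $\frac{n+1}{2}\omega$. So $\Pi$ is obtained from the coefficients of $P_i/Q$ in $y'$ by a constant linear map. Differentiating \eqref{eq-normalized}, comparing mixed derivatives and taking a trace gives
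\[ (n-1)S_{ij}=\sum_{l,a}\Pi_{il}^a\Pi_{aj}^l-\sum_l\partial_l\Pi_{ij}^l. \]
Thus \eqref{eq-normalized} has rational coefficients, and it depends only on the original system.

Put $f=F(1,z)$. The function $u_X=fW^{-1/(n+1)}$ is a hyperexponential solution of \eqref{eq-normalized}. Since $d>\deg c_0$, its logarithmic differential has a simple pole of residue $1$ along $X$. Call two hyperexponential functions equivalent if their ratio is rational. Pairwise inequivalent ones are linearly independent over $\CC(z)$: otherwise, dividing a shortest relation by one of its terms and differentiating would give a shorter one. The solution space of \eqref{eq-normalized} has dimension $n+1$. So all hyperexponential solutions lie in finitely many spaces $h_\nu U_\nu$, where $h_\nu$ is hyperexponential and $U_\nu$ is a finite-dimensional space of rational functions.

Write $u_X=h_\nu\rho$ with $\rho\in U_\nu$. Either $X$ is a pole of the logarithmic differential of $h_\nu$, or $\rho$ vanishes along $X$. The elements of $U_\nu$ have a common denominator and numerators of bounded degree. In both cases $d$ is bounded.

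Suppose finally that the system is defined over $\overline{\QQ}$. We can test whether it has the form \eqref{eq-thomas} with $\Pi$ trace-free, and if so, whether the resulting system \eqref{eq-normalized} is completely integrable. If either test fails, the argument above shows that $8m+12$ is a bound. Otherwise we use the algorithm of \cite{bcew}, which computes the hyperexponential solutions of a completely integrable first order linear system with rational coefficients. Applied to the system for $(u,\partial_1u,\dots,\partial_nu)$, it produces the $h_\nu$ and $U_\nu$, and hence a bound.
\end{proof}

\section{Systems of higher order}\label{sec-higher}
For $k\geq3$, invariance expresses the derivatives of $F$ of order $k$ through those of lower order. The latter may satisfy relations of low degree even when $X$ is smooth, so the integrability conditions need not vanish. We therefore adjoin them to the equations, and show that the first derivatives remain independent.

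\begin{theorem}\label{thm-higher}
There is a constant $C=C(n)$ with the following property. Let $2\leq k\leq n$, and let $X$ be invariant under a system of order $k$ and degree $m$. Suppose that $\dim\Sing X\leq n-k-1$ and $r(F)>Cm$. Then near a general point of $V$ there are holomorphic functions $s_0=F,s_1,\dots,s_N$, homogeneous of degree $d$, such that $[s_0:\dots:s_N]$ is a local immersion of $\PP^n$ carrying every solution into a $(k-1)$-plane.
\end{theorem}

Theorem \ref{thm-introHigher} follows from this and \eqref{eq-koszul}, after increasing $C$ by $1$.

\begin{proof}
Implied constants depend only on $n$. By Lemmas \ref{lem-prime} and \ref{lem-invariance},
\[ c\,\Phi_k(F)+\nabla F\cdot A=\sum_{j<k}q_jF^{(j)}. \]
Every $F^{(j)}$ is homogeneous of total degree $d$, so we may take the $q_j$ homogeneous of degree $\deg c=O(m)$. For a fixed value $\xi$ of $(x',\dots,x^{(k-1)})$, define
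\[ L_\xi s=c\,\Phi_k(s)+\nabla s\cdot A-\sum_{j<k}q_js^{(j)}. \]
This is a linear differential operator on $V$ that kills $F$. Its coefficients are polynomials in $x$ of degree $O(m)$, and its part of order $k$ is $c(x,\xi)(x'\cdot\partial)^k$.

Choose $\binom{n+k}{k}$ general values $\xi_a$. The corresponding operators $(x'\cdot\partial)^k$ are a basis for the span of the $\partial^\alpha$ with $|\alpha|=k$, and $\beta(x)=\prod_ac(x,\xi_a)$ is nonzero. Taking linear combinations of the $c(x,\xi_a)^{-1}L_{\xi_a}$, we find for each $|\alpha|=k$ an operator $T_\alpha$ of order less than $k$ with $\partial^\alpha F=T_\alpha F$. The coefficients of $\beta T_\alpha$ are pol
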